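\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bB}{\mathbf{B}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hq}{\hat{q}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\br}{br}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}

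\begin{document}

\title[Source algebras of cyclic blocks at all primes]
{On the source algebras of cyclic blocks of quasisimple groups at all primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cyclic blocks, source algebras, endo-permutation modules,
quasisimple groups, the prime $2$}
\subjclass[2020]{Primary 20C20, 20C33}

\begin{abstract}
For odd primes $p$, Hiss and Lassueur have studied the endo-permutation module
$W(\bB)$ attached to a cyclic $p$-block $\bB$ of a quasisimple group. The
richest case is that of the central quotients of $\SL_n^\eps(q)$ with
$p \mid q-\eps$. We classify the cyclic blocks of these groups up to source
algebra equivalence, allowing $p=2$. This also corrects the list of the modules
$W(\bB)$ which occur.

We then classify the nilpotent cyclic blocks of all quasisimple groups, for
every prime. In particular, for $l \geq 4$ the $2$-blocks of quasisimple groups
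with a cyclic defect group of order $2^l$ fall into exactly $l+2$ source algebra
equivalence classes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

Let $p$ be a prime, possibly $p=2$, and let $k$ be an algebraically closed field
of characteristic $p$. We determine the source algebras of the cyclic $p$-blocks
of the central quotients of $\SL_n^\eps(q)$ for $p \mid q-\eps$, and those of
the nilpotent cyclic $p$-blocks of all quasisimple groups. Here,
$\SL_n^{1}=\SL_n$ and $\SL_n^{-1}=\SU_n$. Section~\ref{sec:Glossary} contains a
glossary.

Let $D$ be cyclic of order $p^l>1$. Put $\Lambda:=[0,l-1]$ if $p$ is odd and
$\Lambda:=[0,l-2]$ if $p=2$, where $[i,j]$ denotes an interval of integers. The
indecomposable endo-permutation $kD$-modules with vertex $D$ are the modules
$W_D(A)$ with $A\subseteq\Lambda$; see Section~\ref{sec:Prelim}. By Linckelmann
\cite{Lin96}, the source algebra of a block $\bB$ with defect group $D$ is
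determined by its embedded Brauer tree, a sign function on the vertices of this
tree, and one such module $W(\bB)$. If $\bB$ is nilpotent, its simple module has
a source $W_D(A)$, and its source algebra is
$\operatorname{End}_k(W_D(A))\otimes kD$ by Puig \cite{Pui88}. We then call $A$
the \emph{label} of $\bB$. It is a complete invariant of the source algebra, and
$W(\bB)\cong W_D(A\setminus\{0\})$. Every cyclic $2$-block is nilpotent.

Hiss and Lassueur computed $W(\bB)$ for the quasisimple groups and odd $p$ in
the series \cite{HL24,HL25,HL26a,HL26b}. Our starting point is
\cite[Theorems~1.1, 1.2]{HL26a}, on the special linear and unitary groups. To
state our version we need two definitions. Write $\diamond$ for the symmetric
difference. Call $A\subseteq\Lambda$ \emph{admissible} if $|A|\leq 1$, or if
$p\equiv-1\pmod 4$ and one of the following holds.
\begin{itemize}
\item[(i)] $A=[i,l-1]$ with $0\leq i\leq l-1$;
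\item[(ii)] $A=\{0\}\cup[i,j]$ with $1\leq i\leq j\leq l-1$ and $i+j\geq l-1$;
\item[(iii)] $A=[i,l-1]\diamond\{l-i\}$ with $1\leq i\leq l-1$.
\end{itemize}
Next, for odd $p$, we name three source algebra equivalence classes of blocks
with two simple modules and $W(\bB)\cong k$. If $p^l=3$, the middle vertex of
the tree counts as exceptional.
\begin{itemize}
\item[(I)] The exceptional vertex is in the middle, and both simple modules have
source $k$. This is the class of the dihedral group algebra $k[D\rtimes C_2]$.
\item[(II)] The exceptional vertex is in the middle, and both simple modules
have source $\Omega(k)$.
\item[(III)] We have $p^l>3$, the exceptional vertex is at one end, and the
simple module at the other end has source $k$.
\end{itemize}

\begin{thm}\label{MainI}
Let $n\geq2$, let $p$ be any prime dividing $q-\eps$, and let $\bar\bB$ be a
$p$-block of a central quotient of $\SL_n^\eps(q)$ with a cyclic defect group of
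order $p^l>1$.

{\rm (a)} If $\eps=1$ and $p$ is odd, then $\bar\bB$ is nilpotent with label
$\emptyset$, or lies in class {\rm (I)}.

{\rm (b)} If $\eps=1$ and $p=2$, then $\bar\bB$ has label $\emptyset$, $\{0\}$
or $\{1\}$.

{\rm (c)} If $\eps=-1$, then $\bar\bB$ is nilpotent with an admissible label, or
$p$ is odd and $\bar\bB$ lies in one of the classes {\rm (I)--(III)}.

Conversely, given $p$, $l$ and $\eps$, each of the listed classes and each of
the listed subsets of $\Lambda$ occurs in a quasisimple group of this kind.
\end{thm}

The other quasisimple groups add at most two labels for given $p$ and $l$.

\begin{thm}\label{MainII}
Let $p$ be any prime and $l\geq1$. A subset $A\subseteq\Lambda$ is the label of
a nilpotent $p$-block of a quasisimple group with a cyclic defect group of order
$p^l$, if and only if one of the following holds.

{\rm (a)} $A$ is admissible.

{\rm (b)} $p=2$, and $A=\{0,1\}$ or $A=\{1,2\}$.

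{\rm (c)} $p=3$, $l\geq4$ and $A=\{0,1,l-1\}$.

In particular, for $l\geq4$ there are exactly $l+2$ source algebra equivalence
classes of $2$-blocks of quasisimple groups with a cyclic defect group of
order $2^l$.
\end{thm}

\begin{cor}\label{MainCor}
For every prime $p$, the modules $W(\bB)$ of the cyclic $p$-blocks $\bB$ of
quasisimple groups, nilpotent or not, are exactly the modules
$W_D(A\setminus\{0\})$ with $A$ as in {\rm Theorem~\ref{MainII}}.
\end{cor}

Section~\ref{sec:Analysis} shows that nothing else can occur, and
Section~\ref{sec:Synthesis} constructs the blocks. Theorem~\ref{MainII} and
Corollary~\ref{MainCor} use the classification of the finite simple groups. For
odd $p$ and groups not covered by Theorem~\ref{MainI}, they also use
\cite{HL24,HL25,HL26b}. Theorem~\ref{MainI} and the case $p=2$ do not depend on
the classification results of that series. We do not determine the trees and
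sign functions of the non-nilpotent blocks outside Theorem~\ref{MainI}.

Hiss and Lassueur read off $W(\bB)$ from signs of character values. We obtain
the source of a simple module from the complex of cohomology of a
Deligne--Lusztig variety, using the work of Bonnaf\'e, Dat and Rouquier
\cite{BR03,BDR17}. The result is a sum of relative syzygies indexed by certain
orbits of roots. It remains to evaluate this sum for the maximal tori whose
Sylow $p$-subgroup is cyclic modulo a central subgroup. For odd $p$, our
division into tori with one, two or three parts follows \cite{HL26a}. For $p=2$,
the reduction to tori rests on a lemma of Eaton, Kessar, K\"ulshammer and
Sambale \cite{EKKS14}.

\begin{rem}
(a) For $p\equiv-1\pmod 4$, it is asserted in \cite[Theorem~1.2]{HL26a} that
$W_D(A)$ occurs for every interval $A\subseteq[1,l-1]$. By
Corollary~\ref{MainCor}, the intervals $[i,j]$ with $1\leq i<j$ and
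$i+j\leq l-2$ occur in no quasisimple group. The first instance is $[1,2]$ for
$l=5$. For the unitary groups this restriction is implicit in the case analysis
of \cite{HL26a}, whose parameters satisfy $a_2\leq a$.

(b) By \cite[Theorem~1.1(a)]{HL26a}, the special linear groups have trivial
$W(\bB)$ for odd $p$. Theorem~\ref{MainI}(b) shows that this fails for $p=2$.

(c) For arbitrary finite groups, all $2^{|\Lambda|}$ labels occur, by a theorem
of Mazza \cite{Maz03}.
\end{rem}

\section{Preliminaries}\label{sec:Prelim}

Let $D$ be an abelian $p$-group and $\alpha$ a homomorphism from $D$ to the
multiplicative group of a field. If $\alpha\neq1$, let $\Omega_\alpha$ be the
class in the Dade group of $D$ of the kernel of the augmentation
$k[D/\ker\alpha]\to k$. If $\alpha=1$, put $\Omega_\alpha:=0$. As $\alpha(D)$ is
cyclic, $2\Omega_\alpha=0$. Also, $\Omega_\alpha=0$ if $|\alpha(D)|\leq2$. An
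endo-permutation module is \emph{capped} if it has an indecomposable summand
with vertex $D$. This summand is determined by the class of the module.

Suppose that $D$ is cyclic, and let $\ker\alpha_j$ have order $p^j$. Then the
$\Omega_{\alpha_j}$ with $j\in\Lambda$ form an $\F_2$-basis of the Dade group
\cite{Dad78}, and $W_D(A)$ denotes the indecomposable capped module of class
$\sum_{j\in A}\Omega_{\alpha_j}$.

Let $G$ be a finite group. Inflation along a central $p'$-subgroup does not
change source algebras. So we only consider central quotients $\bar G=G/Y$ with
$Y$ a $p$-group. Let $\bar\bB$ be a cyclic block of $\bar G$, dominated by the
block $\bB$ of $G$. A defect group $D$ of $\bB$ contains $Y$, and $\bar D=D/Y$
is a defect group of $\bar\bB$. Thus $D$ is abelian. The two blocks have the
same simple modules, and vertices and sources correspond under inflation. Since
the subgroups of $\bar D$ form a chain, we have the following.

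\begin{lem}\label{Chain}
Let $\alpha$ be trivial on $Y$ and non-trivial on a subgroup $P\leq D$. Then the
kernel of $\alpha$ on $\bar D$ is the image of $P\cap\ker\alpha$. \qed
\end{lem}

\begin{lem}\label{Local}
Let $E/Y$ be the subgroup of order $p$ of $\bar D$, and put $H:=C_G(E)$. Then
$H$ has a block with defect group $D$ containing a simple module with vertex $D$
whose source is the inflation of $W(\bar\bB)$.
\end{lem}

\begin{proof}
Let $H'/Y:=C_{\bar G}(E/Y)$, so that $D\leq H\trianglelefteq H'$. By definition
of $W(\bar\bB)$, its inflation $W$ is a source of a simple $kH'$-module $N$
lying in a block with defect group $D$. Choose a simple summand $N_0$ of
$\Res_H N$ such that $W$ is a summand of $\Res_D N_0$. The block of $N_0$ is
covered by that of $N$, so its defect groups have order $|D|$. Hence $D$ is a
defect group of this block and a vertex of $N_0$, and $W$ is a source of $N_0$.
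\end{proof}

The next lemma belongs to the theory of Rickard's endosplit resolutions
\cite{Ric96}. Reading off the Dade class from the degrees of the Brauer
constructions $X(R)$ is a technique found in the work of Miller
\cite{Mil24a,Mil24b}. We prove the version we need.

\begin{lem}\label{Complex}
Let $D$ be an abelian $p$-subgroup of a finite group $H$, and let
$\alpha_1,\ldots,\alpha_m$ be homomorphisms on $D$ as above. Let $X$ be a
bounded complex of $p$-permutation $kH$-modules. Assume the following.
\begin{itemize}
\item[(1)] $X(R)$ is acyclic for each $p$-subgroup $R$ not conjugate into $D$.
\item[(2)] For $Q\leq D$, the cohomology of $X(Q)$ is concentrated in degree
$d(Q):=|\{i\mid\alpha_i(Q)=1\}|$.
\item[(3)] The dimension of $M:=H^m(X)$ has $p$-part $[H:D]_p$.
\end{itemize}
Then $M$ is relatively $D$-projective, and $\Res_D M$ is a capped
endo-permutation module of class $\sum_i\Omega_{\alpha_i}$.
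\end{lem}

\begin{proof}
We first recall an argument of Bouc \cite{Bou98}. Suppose that a map of
$p$-permutation modules is surjective on all Brauer constructions. By induction
on $|R|$, it is surjective on $R$-fixed points for all $p$-subgroups $R$. Its
target is a summand of a sum of modules $k[H/R]$, so it splits. The dual
statement holds for injective maps. Now let $Z$ be a bounded complex of
$p$-permutation modules such that all $Z(R)$ have cohomology only in degree $0$.
Splitting off the outer terms one at a time, we see that $H^0(Z)$ is a
$p$-permutation module, homotopy equivalent to $Z$.

The Brauer construction commutes with tensor products and duals, so this applies
to $Z=X\otimes X^*$. Thus $M\otimes M^*$ is a $p$-permutation module, and $X(R)$
is not acyclic if $R$ is a vertex of one of its indecomposable summands. As $M$
is a summand of $M\otimes M^*\otimes M$, each indecomposable summand of $M$ is
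projective relative to such an $R$. So $M$ is relatively $D$-projective by (1),
and $X(D)$ is not acyclic by (3).

If $\alpha_i\neq1$, let $E_i$ be the complex $k[D/\ker\alpha_i]\to k$ in degrees
$-1,0$. Otherwise, let $E_i$ be $k$ in degree $-1$. The cohomology of $E_i(Q)$
is non-zero. It lies in degree $-1$ if $\alpha_i(Q)=1$, and in degree $0$
otherwise. So the first paragraph applies to the complex
$\Res_D X\otimes E_1\otimes\cdots\otimes E_m$. Put
$U:=\bigotimes_i H^{-1}(E_i)$, an endo-permutation module of $p'$-dimension and
of class $\sum_i\Omega_{\alpha_i}$. We find that $\Res_D M\otimes U$ is a
permutation module with a trivial summand. As $\Res_D M$ is a summand of
$(\Res_D M\otimes U)\otimes U^*$, it is an endo-permutation module. It is
capped, of class $-\sum_i\Omega_{\alpha_i}=\sum_i\Omega_{\alpha_i}$.
\end{proof}

We finally record a standard fact on a block $\bB$ with cyclic defect group $D$
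and $W(\bB)\cong k$, for odd $p$; see \cite{HL21}. The indecomposable
$\bB$-modules with vertex $D$ and source $k$, respectively $\Omega(k)$, are the
hooks at the positive, respectively negative, vertices of the tree. A simple
module is a hook if and only if its edge ends in a non-exceptional leaf. This
gives the following criterion.

\begin{lem}\label{Hooks}
Let $\bB$ be a cyclic block with two simple modules and $W(\bB)\cong k$. If both
have source $k$, then $\bB$ lies in class {\rm (I)}. If both have source
$\Omega(k)$, it lies in class {\rm (II)}. If at least one has source $k$, it
lies in class {\rm (I)} or {\rm (III)}. \qed
\end{lem}

\section{Analysis}\label{sec:Analysis}

In this section we prove that the lists in the introduction are exhaustive.

\subsection{The groups and their blocks}

\begin{notn}\label{NotGroups}
(i) Let $q$ be a power of a prime $r\neq p$, and let $\F$ be an algebraic
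closure of $\F_q$. Let $\bG$ be a connected reductive group over $\F$, with a
Frobenius morphism $F$ defining an $\F_q$-structure. Fix a regular embedding
$\bG\leq\tilde\bG$. We write $G=\bG^F$, $T=\bT^F$, and so on.

(ii) Let $\bB$ be a $p$-block of $G$. Choose a block $\tilde\bB$ of $\tilde G$
covering it, associated with the semisimple $p'$-element $\tilde s$ of the dual
group. Let $\tilde\bL$ be an $F$-stable Levi subgroup of $\tilde\bG$ dual to the
smallest Levi subgroup containing the centralizer of $\tilde s$. This
centralizer is connected. Put $\bL:=\tilde\bL\cap\bG$.

(iii) By \cite[Th\'eor\`eme~B$'$]{BR03}, Deligne--Lusztig induction gives a
Morita equivalence between a block $\tilde\bb$ of $\tilde L$ and $\tilde\bB$. It
comes from a splendid Rickard equivalence \cite[Theorem~1.1]{BDR17}, so a defect
group $\tilde D$ of $\tilde\bb$ is one of $\tilde\bB$. Put $D:=\tilde D\cap G$,
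and let $\bb$ be a block of $L$ with defect group $D$ covered by $\tilde\bb$. We
call $(\bL,\bb)$ a \emph{Jordan pair} of $\bB$.
\end{notn}

The defect groups of $\bB$ are $\tilde G$-conjugate to $D$. A simple
$\tilde\bB$-module restricts to a sum of $\tilde G$-conjugate simple
$kG$-modules. At least one of these lies in $\bB$, and every simple $\bB$-module
arises in this way. Conjugation by $\tilde G$ fixes $Z(G)$ pointwise and
preserves all invariants under study. We thus freely replace $\bB$, or its
Jordan pair, by a $\tilde G$-conjugate.

\subsection{Sources and orbits of roots}

\begin{notn}\label{NotRoots}
(i) Let $\bT$ be an $F$-stable maximal torus of $\bG$ with root system $\Phi$.
Define the automorphism $\phi$ of its character lattice by
$\alpha\circ F=q\,\phi(\alpha)$. It has finite order, permutes $\Phi$, and
satisfies
\begin{equation}\label{Frob}
\alpha(t)=(\phi\alpha)(t)^q\qquad\text{for }t\in T.
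\end{equation}

(ii) As in \cite{LS87}, a $\phi$-orbit $O\subseteq\Phi$ is \emph{symmetric} if
$O=-O$. Let $D\leq T$ be a $p$-group, and let $\bL\geq\bT$ be an $F$-stable Levi
subgroup with root system $\Phi_\bL$. In the Dade group of $D$, put
\[
\vartheta(\bG,\bL):=\sum_{O}\Omega_{\alpha_O},
\]
where $O$ runs through the symmetric orbits in $\Phi\setminus\Phi_\bL$, and
$\alpha_O\in O$. By \eqref{Frob}, the choice of $\alpha_O$ is irrelevant.

(iii) Suppose that $D$ is the Sylow $p$-subgroup of $T$, that $Y\leq Z(G)$ is a
$p$-group, and that $\bar D=D/Y$ is cyclic of order $p^l>1$. Define
$A(\bT,Y)\subseteq\Lambda$ by requiring that $\vartheta(\bG,\bT)$ be the class
of the inflation of $W_{\bar D}(A(\bT,Y))$.

(iv) Put $v:=-\phi$. Let $\Psi$ be the set of roots whose $v$-orbit has odd
length, and let $\Psi^+$ contain one root of each pair $\pm\alpha$ in $\Psi$.
\end{notn}

\begin{prop}\label{Source}
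Assume {\rm Notation~\ref{NotGroups}}, and suppose that $D\leq T$ for an
$F$-stable maximal torus $\bT$ of $\bL$. Let $\tilde S$ be a simple
$\tilde\bb$-module and $\tilde N$ the corresponding simple $\tilde\bB$-module.
Let $S$ be a simple summand of $\Res_L\tilde S$ lying in $\bb$.

{\rm (a)} If $D$ acts trivially on $S$ and $(\dim S)_p=[L:D]_p$, then some
simple summand of $\Res_G\tilde N$ has vertex $D$ and an endo-permutation source
of class $\vartheta(\bG,\bL)$.

{\rm (b)} If $\vartheta(\bG,\bL)=0$ and $S$ has trivial source, then all simple
summands of $\Res_G\tilde N$ have trivial source.
\end{prop}

\begin{proof}
Let $\bU$ be the unipotent radical of a parabolic subgroup with Levi complement
$\bL$, and let $\cY=\{g\bU\mid g^{-1}F(g)\in\bU F(\bU)\}$. Let
$X:=\mathrm{G}\Gamma_c(\cY,k)\,e_\bb$ be Rickard's complex of $p$-permutation
modules for $H:=G\times L^{\mathrm{opp}}$, cut by the block idempotent $e_\bb$.
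Let $\alpha_1,\ldots,\alpha_m$ be the roots of $\bT$ in $\bU$ which are not
roots in $F(\bU)$. We check the hypotheses of Lemma~\ref{Complex} for the
diagonal subgroup $\Delta D\leq H$.

The Brauer construction of $\mathrm{G}\Gamma_c(\cY,k)$ at a $p$-subgroup $R$ is
$\mathrm{G}\Gamma_c(\cY^R,k)$ by \cite[Theorem~4.2]{Ric94}. By
\cite[Section~3.A]{BDR17}, $\cY^R$ is empty unless $R$ is conjugate to
$\Delta Q$ for some $Q\leq L$, and $\cY^{\Delta Q}$ is the Deligne--Lusztig
variety of $C_\bG(Q)$ attached to $C_\bU(Q)$. Also, $\br_Q(e_\bb)=0$ unless $Q$
is $L$-conjugate into $D$. This gives (1).

For $Q\leq D$, the variety $\cY^{\Delta Q}$ has dimension $d(Q)$. The semisimple
element $s$ associated with $\bb$ satisfies $C^\circ_{\bG^*}(s)\leq\bL^*$. Under
this condition, the cohomology of $\cY^{\Delta Q}$, cut by $\br_Q(e_\bb)$, is
concentrated in degree $\dim\cY^{\Delta Q}$. Indeed, the condition passes to the
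rational series occurring for $C_\bG(Q)$ by \cite[Section~4]{BDR17}, so that
\cite[Th\'eor\`eme~11.7]{BR03} applies; see also \cite[Section~7]{BDR17}. This
gives (2).

By the degree formula for Deligne--Lusztig induction, $M:=H^m(X)$ has dimension
$[G:L]_{r'}\dim\bb$. By a theorem of Brauer \cite{Bra76}, we have
$(\dim\bb)_p=|L|_p^2/|D|$. This gives (3).

We next show that $\sum_i\Omega_{\alpha_i}=\vartheta(\bG,\bL)$. Call a root in
$\Phi\setminus\Phi_\bL$ positive if it occurs in $\bU$, and negative otherwise.
The $\alpha_i$ are the positive roots $\alpha$ with $\phi\alpha$ negative. If an
orbit $O$ is not symmetric, the number of $\alpha_i$ in $O\cup-O$ is the number
of sign changes around $O$, which is even. If $O$ is symmetric of length $2f$,
the number of $\alpha_i$ in $O$ is the number of sign changes along
$\alpha,\phi\alpha,\ldots,\phi^f\alpha=-\alpha$, which is odd. The claim follows
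from $2\Omega_\alpha=0$.

By Lemma~\ref{Complex}, $M$ is a summand of $\Ind_{\Delta D}^H M_0$, where
$M_0:=\Res_{\Delta D}M$ is a capped endo-permutation module of class
$\vartheta(\bG,\bL)$. Hence
\begin{equation}\label{Summand}
M\otimes_{kL}S\ \text{ is a summand of }\ \Ind_D^G(M_0\otimes\Res_D S).
\end{equation}
The variety for $\tilde\bG$ is $\cY\times_L\tilde L$. So $M\otimes_{kL}S$ is a
summand of $\Res_G\tilde N$, of dimension $[G:L]_{r'}\dim S$. In particular, it
is a sum of simple modules of equal dimension. Let $N$ be one of them.

In case (a), we get $(\dim N)_p\leq[G:D]_p$. By \eqref{Summand}, $N$ is a
summand of $\Ind_D^G U$ for an indecomposable summand $U$ of $M_0$. So $N$ and
$U$ have vertex $D$, and $U$ is a source of $N$. In case (b), $M_0$ is a
permutation module, and $N$ has trivial source by \eqref{Summand}.
\end{proof}

\begin{lem}\label{OddOrbits}
{\rm (a)} If $p$ is odd and $p\mid q-1$, or if $p=2$ and $4\mid q-1$, then
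$\vartheta(\bG,\bL)=0$.

{\rm (b)} If $p\mid q+1$, then
$\vartheta(\bG,\bL)=\sum_{\alpha\in\Psi^+\setminus\Phi_\bL}\Omega_\alpha$. If
$p=2$, then $|\alpha(D)|$ divides $q+1$ for $\alpha\in\Psi$.
\end{lem}

\begin{proof}
Let $\alpha$ lie in a symmetric orbit of length $2f$. Then
$\phi^f\alpha=-\alpha$, so $|\alpha(D)|$ divides $q^f+1$ by \eqref{Frob}. The
$p$-part of $q^f+1$ is at most $2$ in case (a), and also in case (b) if $f$ is
even. The symmetric orbits with $f$ odd are the sets $O\cup-O$, where $O$ is a
$v$-orbit of odd length $f$. They partition $\Psi$, and each contains an odd
number of pairs $\pm\alpha$. Finally, $(q^f+1)_2=(q+1)_2$ for odd $f$.
\end{proof}

\subsection{The tori of the linear and unitary groups}

\begin{notn}\label{NotTori}
Let $\bG=\SL_n(\F)$, $\tilde\bG=\GL_n(\F)$ and $G=\SL_n^\eps(q)$. Put
$\hq:=\eps q$, and read $\GL_m(-q')$ as $\GU_m(q')$. A maximal torus of type
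$(n_1,\ldots,n_h)$ has the form $T=G\cap\prod_j\tilde T_j$, where
$\tilde T_j=\{x\in\F^*\mid x^{\hq^{n_j}}=x\}$. The element $(x_1,\ldots,x_h)$
has the eigenvalues $x_j^{\hq^i}$ with $0\leq i<n_j$. We call these the
\emph{coordinates} of the $j$-th part. The roots are the quotients of two
coordinates, and $\eps\phi$ permutes the coordinates of each part cyclically. A
root is \emph{inner} if its two coordinates lie in the same part, and a
\emph{cross root} otherwise. If $\eps=-1$, a root lies in $\Psi$ if and only if
both its coordinates lie in parts of odd size.
\end{notn}

In this and the next subsection, $p$ is odd and $p^a:=(q-\eps)_p>1$. Write
$|Y|=p^y$ and $|Z(G)|_p=p^c$, so that $y\leq c\leq a$. Put $p^{a_j}:=(n_j)_p$,
and order the parts so that $a_1\geq\cdots\geq a_h$.

\begin{lem}\label{Table}
Assume {\rm Notation~\ref{NotRoots}(iii)} and put $A:=A(\bT,Y)$. Then $h\leq3$.
If $h=3$, then $y=a$, $a_2=a_3=0$ and $l=a+a_1$. If $\eps=1$, then
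$A=\emptyset$.

Let $\eps=-1$. Put $I_j:=[l-a_j,l-1]$ if $n_j$ is odd and $p\equiv-1\pmod4$, and
$I_j:=\emptyset$ otherwise. Then $A$ is admissible, and is given as follows.

{\rm (a)} If $h=1$, then $l=a_1-y$. We have $A=[a-y,l-1]$ if $n$ is odd and
$p\equiv-1\pmod4$, and $A=\emptyset$ otherwise.

{\rm (b)} If $h=2$ and $a_1=0$, then $l=a-y$. We have $A=\{c-y\}\cap\Lambda$ if
$n_1n_2$ is odd, and $A=\emptyset$ otherwise.

{\rm (c)} If $h=2$ and $a_1>0$, then $l=a+a_1+a_2-y$. We have
$A=I_1\diamond I_2\diamond\{0\}$ if $n_1n_2$ is odd, and $A=I_1\diamond I_2$
otherwise.

{\rm (d)} If $h=3$, then $A$ is the symmetric difference of $I_1$ and the sets
$\{a_1-a_i\}$, one for each pair $i<j$ with $n_in_j$ odd.
\end{lem}

\begin{proof}
The Sylow $p$-subgroup $\tilde D_j$ of $\tilde T_j$ is cyclic of order
$p^{a+a_j}$, and the determinant maps it onto the group of $p^a$-th roots of
unity. So $l=(h-1)a+\sum_j a_j-y$, and $D$ projects onto the product of any
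$h-1$ of the $\tilde D_j$. As $\bar D$ is cyclic, $l\leq a+a_1$. Together with
$y\leq a$, this gives the assertions on $h$, $y$, $l$ and the $a_j$. The case
$\eps=1$ is Lemma~\ref{OddOrbits}(a). For $\eps=-1$ we use
Lemma~\ref{OddOrbits}(b). A root whose image on $D$ has order $p^g>1$
contributes $\{l-g\}$.

Let $n_j$ be odd and $0\leq i<a_j$. The number of pairs
$\{u,u'\}\subseteq\mathbb{Z}/n_j$ such that $u-u'$ has $p$-part $p^i$ equals
$n_j\cdot(n_j/p^{i+1})\cdot(p-1)/2$. This is odd if and only if
$p\equiv-1\pmod4$. For such a pair, $\hq^u-\hq^{u'}$ has $p$-part $p^{a+i}$. The
remaining inner roots are trivial on $D$. If $h\geq2$, then $D$ projects onto
$\tilde D_j$, so the inner roots of the $j$-th part contribute $I_j$. If $h=1$,
then $|D|=p^{a_1}$, and we obtain (a).

Two parts of odd sizes $n_i,n_j$ are joined by an odd number $n_in_j$ of roots
in $\Psi^+$. In case (b), each cross root has kernel $O_p(Z(G))$ on $D$. In case
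(d), a cross root between the parts $i<j$ has image of order $p^{a+a_i}$. In
case (c), we claim that each cross root is faithful on $\bar D$. If $a_2=0$,
then $p\nmid n$, so $y=0$, and the image has order $p^{a+a_1}=p^l$. If $a_2>0$,
then $D$ contains all elements of order $p$ of $\tilde D_1\times\tilde D_2$, so
it is not cyclic. The kernel of a cross root embeds into $\tilde D_1$, so it is
cyclic. If it were larger than $Y$, then $Y$ would lie in the Frattini subgroup
of $D$, and $\bar D$ would not be cyclic. This proves (b)--(d).

Admissibility is clear in (a) and (b), and in (c) if $p\equiv1\pmod4$. In (c) we
have $l-a_1\geq\max\{1,a_2\}$. If $I_1\diamond I_2$ is non-empty and does not
contain $l-1$, then $n_1n_2$ is odd and $I_1\diamond I_2=[l-a_1,l-a_2-1]$. The
sum of the two end points is at least $l-1$, as required. In (d) with $a_1=0$,
we have $A\subseteq\{0\}$. In (d) with $a_1>0$, the set $A$ is one of $I_1$,
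$I_1\cup\{0\}$ and $I_1\diamond\{l-a\}$, where $I_1$ is empty or equal to
$[a,l-1]$.
\end{proof}

\begin{lem}\label{EqualParts}
Keep the hypotheses of {\rm Lemma~\ref{Table}}.

{\rm (a)} If $N_G(D)$ induces a non-trivial $p'$-automorphism of $\bar D$, then
this automorphism has order $2$, and two parts have the same size.

{\rm (b)} Suppose that two parts have size $d$. Then all cross roots are
faithful on $\bar D$. Moreover, $A(\bT,Y)=\{0\}$ if $\eps=-1$ and $d$ is odd,
and $A(\bT,Y)=\emptyset$ otherwise. If three parts have size $d$, then $p=3$.
\end{lem}

\begin{proof}
(b) If $h=3$, then $p\mid n$ and $p\nmid n_2n_3$. If $a_1>0$, the equal parts
would be $n_2$ and $n_3$, and $p$ would divide $2n_2$. So $a_1=0$, and three
equal parts force $p=3$. If $h=2$, then $I_1=I_2$, and $c=0$ if $a_1=0$. The
assertions now follow from Lemma~\ref{Table} and its proof.

(a) The weights of $D$ on $\F^n$ form at most $h$ orbits under taking $\hq$-th
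powers. The group $N_G(D)$ permutes these orbits and preserves multiplicities.
As $\hq\equiv1\pmod p$, an element fixing each orbit acts on $D$ as a
$p$-element. So some orbit is moved. Then there are exactly $h$ orbits; for
$h=3$ this holds because $D$ projects onto each $\tilde D_i\times\tilde D_j$.
Their total multiplicities are the $n_j$. Hence two parts have the same size. By
(b), the order of the induced permutation group has $p'$-part $2$.
\end{proof}

\subsection{The blocks of the linear and unitary groups for odd $p$}

\begin{lem}\label{TypeAPair}
Let $\bH$ be an $F$-stable Levi subgroup of $\bG$. Let $(\bL,\bb)$ be a Jordan
pair of a block of $H$ with abelian defect groups. Then
$\tilde L\cong\prod_i\GL_{m_i}(\hq^{d_i})$ with all $m_i<p$, and $\tilde\bb$ is
the principal block tensored with a linear character. Moreover, $D$ is a Sylow
$p$-subgroup of $L$, and of a maximal torus $T\leq L$ which has $m_i$ parts of
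size $d_i$ for each $i$.
\end{lem}

\begin{proof}
The centralizer of $\tilde s$ is a Levi subgroup. So $\tilde\bb$ is a unipotent
block tensored with a linear character. As $p\mid\hq^{d_i}-1$, the only
unipotent block of $\tilde L$ is the principal one \cite{FS82}. Thus $D$ is a
Sylow $p$-subgroup of $L$. It contains a Sylow $p$-subgroup of
$\SL_{m_i}(\hq^{d_i})$, which is non-abelian if $m_i\geq p$. For $m_i<p$, the
torus of order $|\hq^{d_i}-1|^{m_i}$ has $p'$-index in $\GL_{m_i}(\hq^{d_i})$.
\end{proof}

\begin{prop}\label{OddTypeA}
For odd $p$, statements {\rm (a)} and {\rm (c)} of {\rm Theorem~\ref{MainI}}
hold.
\end{prop}

\begin{proof}
Let $\bB$ dominate $\bar\bB$. Take $(\bL,\bb)$ and $\bT$ as in
Lemma~\ref{TypeAPair}, with $\bH=\bG$. Apply Proposition~\ref{Source}(a) to a
one-dimensional module $\tilde S$. It shows that $\bB$ has a simple module with
a source of class $\vartheta(\bG,\bL)$.

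\emph{The case $\bL=\bT$.} Here $\tilde\bB$ has only one simple module. So all
simple $\bar\bB$-modules have source $W_{\bar D}(A(\bT,Y))$.

\emph{The case $\bL\neq\bT$.} By Lemmas~\ref{Table} and~\ref{EqualParts}(b), and
as $m_i<p$, exactly one $m_i$ exceeds $1$, and it equals $2$. Put $d:=d_i$. Then
$\Phi_\bL$ consists of $d$ pairs of cross roots. These are faithful on $\bar D$,
and for $\eps=-1$ they lie in $\Psi$ if and only if $d$ is odd. By
Lemmas~\ref{OddOrbits} and~\ref{EqualParts}(b), we get $\vartheta(\bG,\bL)=0$.
So $\bar\bB$ has a simple module with trivial source.

Suppose in addition that $\hq^d>0$. The simple modules in the principal block of
$\GL_2(q^d)$ are the trivial and the Steinberg module. Both are summands of the
permutation module on the projective line. By Proposition~\ref{Source}(b), all
simple $\bar\bB$-modules then have trivial source.

If $\bar\bB$ is nilpotent, the proposition now follows from Lemma~\ref{Table}.
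Suppose that it is not. By Lemma~\ref{EqualParts}, it has two simple modules,
and $A(\bT',Y)\subseteq\{0\}$ for every $F$-stable maximal torus $\bT'$ such
that $D$ is the Sylow $p$-subgroup of $T'$. In view of Lemma~\ref{Hooks}, it
remains to prove that $W(\bar\bB)\cong k$.

Let $E$ and $H$ be as in Lemma~\ref{Local}, and let $\bd$ be the block of $H$
given there. The group $\bH:=C_\bG(E)$ is an $F$-stable Levi subgroup. Apply
Lemma~\ref{TypeAPair} to $\bd$, obtaining $\bT'\leq\bL'\leq\bH$, where we may
assume that $D\leq T'$. Suppose that $\bL'\neq\bT'$. Then $L'$ has a normal
subgroup $K\cong\SL_m(\hq^{d'})$ with $2\leq m<p$. We have $D\cap K\neq1$. Also,
$E\cap K=1$, since $E$ is central in $L'$ and $p\nmid|Z(K)|$. So the image of
$D\cap K$ in $\bar D$ is non-trivial and does not contain $E/Y$, which is
impossible.

Hence $\bL'=\bT'$. By Proposition~\ref{Source}(a), the inflation of $W(\bar\bB)$
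has class $\vartheta(\bH,\bT')$. The roots of $\bG$ outside $\bH$ are exactly
those which are faithful on $\bar D$. Therefore
$W(\bar\bB)\cong W_{\bar D}(A(\bT',Y)\setminus\{0\})\cong k$.
\end{proof}

\subsection{Computing the labels for $p=2$}\label{subsec:Two}

In this subsection, $p=2$, $q$ is odd, and $\bG$ is simple and simply connected,
of any type. Let $Y\leq Z(G)$ be a $2$-group.

\begin{prop}\label{TwoTorus}
Let $\bar\bB$ be a block of $G/Y$ with a non-trivial cyclic defect group $D/Y$.
Then $D$ is the Sylow $2$-subgroup of a maximal torus $T$ such that $\bar\bB$
has label $A(\bT,Y)$.
\end{prop}

\begin{proof}
We use \cite[Lemma~5.2]{EKKS14}. It concerns a quasi-isolated $2$-block with
abelian defect groups of a simple, simply connected group in odd characteristic,
associated with the semisimple element $s$. It says that either the group has
type $A$ and $C^\circ(s)$ is a torus, or the group has type $G_2$, $F_4$, $E_6$
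or $E_8$ and the block has defect zero. If $s$ is isolated, only the second
alternative is possible.

Let $(\bL,\bb)$ be a Jordan pair of the block dominating $\bar\bB$. The group
$[\bL,\bL]$ is simply connected, and $\tilde s$ is isolated in the dual of
$\tilde\bL$. So $\bb$ covers a block of $K:=[\bL,\bL]^F$ which is a product of
isolated blocks with abelian defect groups. Hence $D\cap K=1$, and each
component of $\bL$ has type $G_2$, $F_4$, $E_6$ or $E_8$. As $D\neq1$, we have
$\bL\neq\bG$. Thus $\bL$ is a torus, or $[\bL,\bL]$ has type $E_6$.

The group $D$ contains the Sylow $2$-subgroup of $Z^\circ(\bL)^F$. It equals
this subgroup, since $[L:K]=|Z^\circ(\bL)^F|$. In particular $D\leq Z(L)$, so
the simple $\bb$-module satisfies the hypothesis of Proposition~\ref{Source}(a).
If $\bL$ is a torus, put $\bT:=\bL$. Otherwise choose $\bT\leq\bL$ such that
$T\cap K$ has the odd order $q^6\pm q^3+1$. Then $D$ is the Sylow $2$-subgroup
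of $T$. The roots of $\bL$ are trivial on $D$, so
$\vartheta(\bG,\bL)=\vartheta(\bG,\bT)$.
\end{proof}

\begin{prop}\label{TwoLabels}
Assume {\rm Notation~\ref{NotRoots}(iii)} and put $A:=A(\bT,Y)$. If
$q\equiv1\pmod4$, then $A=\emptyset$. In any case, the following hold.

{\rm (a)} If $G=\SL_n(q)$, then $A$ is $\emptyset$, $\{0\}$ or $\{1\}$.

{\rm (b)} If $G=\SU_n(q)$, then $|A|\leq1$.

{\rm (c)} If $\bG$ is not of type $A$, then $|A|\leq1$, or $A$ is $\{0,1\}$ or
$\{1,2\}$.
\end{prop}

\begin{proof}
By Lemma~\ref{OddOrbits}(a), we may assume that $2^a:=(q+1)_2\geq4$. For (a) and
(b) we use Notation~\ref{NotTori}.

(a) There is one symmetric orbit for each part of even size $n_j$. It is the
orbit of the root $\alpha=x_j^{1-q^{n_j/2}}$. For such a part, $D\cap\tilde T_j$
is cyclic of order at least $4$. As $|Y|\leq2$ and $\bar D$ is cyclic, at most
one part has even size. If $\alpha\in\Psi$, then $n_j/2$ is odd, and the kernel
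of $\alpha$ on $D\cap\tilde T_j$ has order $2$. By Lemma~\ref{Chain}, its kernel
on $\bar D$ has order at most $2$.

(b) All coordinates of a part of odd size agree on $D$. So $\vartheta(\bG,\bT)$
is the sum of the classes $\Omega_{x_i/x_j}$ over the pairs $i<j$ with $n_in_j$
odd. Suppose that three parts have odd size. The elements of $D$ supported on
them form a non-cyclic group. It meets $Y$ trivially: this is clear if $h>3$,
and $Y=1$ if $h=3$, as $n$ is then odd. This contradiction shows that the sum
has at most one term.

(c) If $a=2$, then $A\subseteq\{l-2\}$ by Lemma~\ref{OddOrbits}(b). Let
$a\geq3$. Let $\Gamma$ be the lattice of $v$-fixed cocharacters of $\bT$. Each
$\gamma\in\Gamma$ satisfies $F(\gamma(x))=\gamma(x)^{-q}$, so it maps the
$2^a$-th roots of unity into $D$. As $\Gamma$ is a direct summand of the
cocharacter lattice, these images generate a subgroup
$P\cong\Gamma/2^a\Gamma$ of $D$. The exponent of $Y$ is at most $4$, so
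$P\cap Y$ lies in the Frattini subgroup of $P$. Hence $\Gamma$ has rank at most
$1$.

Let $f$ be the odd part of the order of $v$. Then $\Psi$ is the set of roots
fixed by the $2$-element $v^f$. For $\alpha\in\Psi$, the character
$\sum_{i=0}^{f-1}v^i\alpha$ is fixed by $v$. By \eqref{Frob}, it restricts to an
odd power of $\alpha$ on $D$. It is zero if $\alpha$ is orthogonal to $\Gamma$.
So the roots in $\Psi$ orthogonal to $\Gamma$ are trivial on $D$. We may
therefore assume that $\Gamma=\mathbb{Z}\gamma\neq0$.

For $j\geq0$, let $N_j$ be the number of $\alpha\in\Phi$ such that
$\langle\alpha,\gamma\rangle$ is positive with $2$-part $2^j$. We claim that
\begin{equation}\label{Claim}
N_0\text{ is even, and }N_j=0\text{ for }j\geq3.
\end{equation}
Choose a set $\Pi$ of simple roots for which $\gamma$ is dominant. Then $N_0$ is
congruent modulo $2$ to $\sum_{\alpha>0}\langle\alpha,\gamma\rangle$. This sum
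is even, because $\gamma$ lies in the coroot lattice.

For the second assertion, write $v=w\sigma$, with $w$ in the Weyl group and
$\sigma(\Pi)=\Pi$. The cocharacter $\sigma\gamma=w^{-1}\gamma$ is dominant, so
$\sigma\gamma=\gamma=w\gamma$. Thus $w$ lies in the parabolic subgroup attached
to $J:=\Pi\cap\gamma^\perp$. For each $\sigma$-orbit $O$ in $\Pi\setminus J$,
the sum $\varpi_O$ of the corresponding fundamental coweights is fixed by $v$.
Hence $\Pi\setminus J$ is a single orbit $O$, and $\gamma=z\varpi_O$, where $z$
is the order of $\varpi_O$ modulo the coroot lattice. Let $\mu$ be the value of
the highest root on $\varpi_O$. The tables in \cite{Bki} give the following.
\begin{itemize}
\item In types $G_2$, $F_4$, $E_6$ and $E_8$, the number $z$ is odd and
$\mu\leq6$.
\item In type $E_7$ we have $z\leq2$ and $\mu\leq3$, unless $O$ is the branch
node. In that case $z=1$ and $\mu=4$.
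\item In types $B$, $C$ and $D$ we have $z\leq2$ and $\mu\leq3$, unless $O$ is a
single half-spin node. In that case $z\leq4$ and $\mu=1$.
\end{itemize}
So no non-zero value $\langle\alpha,\gamma\rangle$ is divisible by $8$, which
proves \eqref{Claim}.

The roots counted by $N_j$ are permuted by $v^f$. So the number of them in
$\Psi$ has the same parity as $N_j$. As $j\leq2<a$, each of them is non-trivial
on $P$, with kernel of order $2^j$. Put $2^u:=|P\cap Y|$. By Lemmas~\ref{Chain}
and~\ref{OddOrbits}(b),
\begin{equation}\label{TwoFormula}
A=\{\,j-u\mid N_j\text{ is odd}\,\}\cap\Lambda .
\end{equation}
By \eqref{Claim}, this is a subset of $\{1-u,2-u\}$, which proves (c).
\end{proof}

Propositions~\ref{OddTypeA}, \ref{TwoTorus} and~\ref{TwoLabels} prove statements
(a)--(c) of Theorem~\ref{MainI}.

\subsection{The remaining quasisimple groups}

\begin{prop}\label{TwoRest}
Let $G$ be quasisimple, but not a central quotient of a group considered in
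{\rm Subsection~\ref{subsec:Two}}. Then a cyclic defect group $D$ of a $2$-block
of $G$ has order at most $8$.
\end{prop}

\begin{proof}
Put $\Sigma:=G/Z(G)$ and $Z_2:=O_2(Z(G))\leq D$. As $Z_2$ is cyclic, the list of
Schur multipliers gives $|Z_2|\leq4$. The group $D/Z_2$ is a defect group of
$G/Z_2$. It is not a Sylow subgroup, as $\Sigma$ has non-cyclic Sylow
$2$-subgroups.

If $\Sigma$ is of Lie type in characteristic $2$, other than $A_6$, $G_2(2)'$ or
${}^2F_4(2)'$, then $D=Z_2$ by \cite{Hum71}. The same holds if $\Sigma=A_n$ with
$n\geq8$, whose defect groups are Sylow subgroups of alternating groups. The
groups ${}^2G_2(q)$ have Sylow $2$-subgroups of order $8$. This leaves the
sporadic groups, ${}^2F_4(2)'$, $A_6$, $A_7$, $\PSU_4(3)$, $\Omega_7(3)$ and
$G_2(3)$.

There is an element $x\in G$ of odd order such that $D$ is a Sylow $2$-subgroup
of $C_G(x)$. Then $D/Z_2$ is isomorphic to a Sylow $2$-subgroup of
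$C_\Sigma(\bar x)$, and $\bar x\neq1$. If $|D|\geq16$, then $\bar x$ is the odd
part of an element of order $16|\bar x|/|Z_2|$. By the class lists in
\cite{Atlas}, this requires $|\bar x|\in\{3,5,7\}$, with $\Sigma$ one of
$\PSU_4(3)$, $Suz$, $Ru$, $Fi_{22}$, $Co_1$, $B$ and $M$. In each of these
cases, the centralizer orders and power maps in \cite{Atlas} show that the Sylow
$2$-subgroups of $C_\Sigma(\bar x)$ are not cyclic.
\end{proof}

\begin{prop}\label{Exhaustive}
Let $\bB$ be a block of a quasisimple group $G$ with a cyclic defect group $D$
of order $p^l>1$. Then there is a set $A$ as in {\rm Theorem~\ref{MainII}} such
that $W(\bB)\cong W_D(A\setminus\{0\})$, and such that $A$ is the label of $\bB$
if $\bB$ is nilpotent.
\end{prop}

\begin{proof}
Let $p=2$. If $l\leq3$, every subset of $\Lambda$ is listed in
Theorem~\ref{MainII}. For $l\geq4$, apply Propositions~\ref{TwoTorus},
\ref{TwoLabels} and~\ref{TwoRest}.

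Let $p$ be odd. By Proposition~\ref{OddTypeA}, we may assume that $G$ is not a
central quotient of a group $\SL_n^\eps(q)$ with $p\mid q-\eps$. Write
$W(\bB)=W_D(A')$. By \cite[Section~6]{HL24}, \cite[Sections~3, 4]{HL25} and
\cite[Theorems~1.3, 1.4, Proposition~1.7]{HL26b}, one of the following holds.
\begin{itemize}
\item $A'=\emptyset$;
\item $p\equiv-1\pmod4$ and $A'=[i,l-1]$ with $1\leq i\leq l-1$;
\item $p=3$, $l\geq3$ and $A'=\{1,l-1\}$;
\item $p=3$, $G={}^2E_6(q)_{\mathrm{sc}}$ with $3\mid q+1$, and $A'=\{1\}$.
\end{itemize}
The label of a nilpotent block is $A'$ or $A'\cup\{0\}$. In the first three
cases both sets are listed in Theorem~\ref{MainII}; note that
$\{1,l-1\}=[l-1,l-1]\diamond\{1\}$. In the last case the subgroup of order $3$
of $D$ is central, so the label is $A'$.
\end{proof}

\section{Synthesis}\label{sec:Synthesis}

We now construct blocks with the listed invariants. The nilpotent ones are
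regular blocks in the sense of Brou\'e \cite{Bro90}.

\begin{lem}\label{Regular}
Fix a simply connected root datum of a simple group, and an automorphism $\phi$
of it. Let $q$ run through an infinite set of primes on which $(q^2-1)_p$ is
constant and larger than $1$. Let $\bT\leq\bG$ be the corresponding groups. For
large $q$, the group $G$ is quasisimple and has a block with exactly one simple
module, whose defect group is the Sylow $p$-subgroup $D$ of $T$. If $D/Y$ is
cyclic and non-trivial, the dominated block of $G/Y$ is nilpotent with label
$A(\bT,Y)$.
\end{lem}

\begin{proof}
Let $\bT^*$ be dual to $\bT$, of dimension $m$. The $p$-part of $|T^*|$ is
bounded. So the number of $p'$-elements of $T^*$ grows like $q^m$. Consider a
non-trivial $F$-stable subgroup of the Weyl group of $\bT^*$. Its fixed points
on $\bT^*$ form a group of dimension less than $m$ with a bounded number of
components. So it fixes $O(q^{m-1})$ elements of $T^*$. For large $q$, some
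$p'$-element $s\in T^*$ thus has trivial stabilizer in the Weyl group, and
$C_{\bG^*}(s)=\bT^*$. The block associated with $s$ is Morita equivalent to a
block $\bb$ of $T$ \cite{Bro90}, and $(\bT,\bb)$ is a Jordan pair of it. Now
apply Proposition~\ref{Source}(a).
\end{proof}

By Dirichlet's theorem, we may prescribe the $p$-part of $q-1$ or of $q+1$ in
this lemma. To realize a label, it thus suffices to exhibit a torus.

\begin{prop}\label{ExistOdd}
For odd $p$, all possibilities in {\rm Theorem~\ref{MainI}} occur.
\end{prop}

\begin{proof}
The labels are obtained from Lemma~\ref{Table} with the following parameters.
The first row serves for both signs, and $\eps=-1$ in the others. The last three
rows are for $p\equiv-1\pmod4$.
\[
\begin{array}{l|c|c|l}
A & a & y & \text{type of }\bT\\ \hline
\emptyset & l & 0 & (2,2)\\
\{j\} & l & 0 & (2p^j-1,\,1)\\
{}[i,l-1] & i+1 & 1 & (p^{l+1})\\
\{0\}\cup[i,j] & i & l-1-j & (p^{l-i},\,p^{l-1-j})\\
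{}[i,l-1]\diamond\{l-i\} & i & i & (p^{l-i},\,n_2,\,1)
\end{array}
\]
In the last row, $n_2$ is any positive odd integer such that $p^i$ divides
$n=p^{l-i}+n_2+1$. In each row, $p^y$ divides $n$ and $y\leq a$, so that $Y$
exists. In the fourth row, $y\leq a$ is precisely the condition $i+j\geq l-1$.
We always have $|\bar D|=p^l$. In the first three rows $D$ is cyclic. In the
last two rows, a cross root involving the first part has image of order $p^l$,
so $\bar D$ is cyclic.

For the other classes, let $q>3$ be odd with $(q-\eps)_p=p^l$. The trees of
$\SL_2(q)\cong\SU_2(q)$ are well known. For $\eps=1$, the principal block lies
in class (I). For $\eps=-1$ and $p^l>3$, it lies in class (III). For $\eps=-1$,
consider the block containing the two characters of degree $(q-1)/2$. It has two
simple modules, and $\bL=\bT$ is of type $(1,1)$. By Lemma~\ref{EqualParts}(b),
it lies in class (II).

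Finally, let $G=\SU_4(q)$. Let $\tilde s$ have the eigenvalues
$\zeta,\zeta,\zeta^{-1},\zeta^{-1}$ with $\zeta\in\F_q^*\setminus\{\pm1\}$. Then
$\tilde L\cong\GL_2(q^2)$, and $D$ is cyclic of order $p^l$. The dimensions of
the two simple $\tilde\bB$-modules have different $r$-parts. So a block of $G$
covered by $\tilde\bB$ is not nilpotent. By the proof of
Proposition~\ref{OddTypeA}, its simple modules have trivial source. Hence it
lies in class (I).
\end{proof}

\begin{prop}\label{ExistTwo}
For $p=2$, all possibilities in {\rm Theorems~\ref{MainI} and~\ref{MainII}}
occur.
\end{prop}

\begin{proof}
The split torus of $\SL_2(q)\cong\SU_2(q)$ has no symmetric orbit. For
$(q-1)_2=2^l$ it gives the label $\emptyset$. From now on, let $(q+1)_2=2^a$.

The non-split torus of $\SL_2(q)$ has one symmetric orbit, whose kernel is the
center. It gives $\{1\}$ for $\SL_2(q)$ with $l=a\geq3$, and $\{0\}$ for
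$\PSL_2(q)$ with $l=a-1\geq2$.

Let $1\leq j\leq l-2$, $a=l$ and $n=2^j$. For the torus of type $(n-1,1)$ of
$\SU_n(q)$, the group $D$ is cyclic of order $2^l$, and $x_1/x_2=x_1^n$ on $D$.
By the proof of Proposition~\ref{TwoLabels}(b), the label is $\{j\}$.

Let $G=\Spin_7(q)$ and $a\geq4$. The roots are $\pm e_i$ and $\pm e_i\pm e_j$.
Let $v$ permute $e_1,e_2,e_3$ cyclically. Then $|T|=q^3+1$. In the notation of
the proof of Proposition~\ref{TwoLabels}(c), we have $\gamma=(2,2,2)$, and $D=P$
is cyclic of order $2^a$. The three roots $e_i$ take the value $2$ on $\gamma$,
and the three roots $e_i+e_j$ take the value $4$. So $N_1=N_2=3$. By
\eqref{TwoFormula}, we get $\{1,2\}$ for $\Spin_7(q)$ with $l=a$, and $\{0,1\}$
for $\Omega_7(q)$ with $l=a-1$.
\end{proof}

\begin{prop}\label{ExistThree}
For $p=3$ and $l\geq4$, the label $\{0,1,l-1\}$ occurs in a group
$E_7(q)_{\mathrm{sc}}$.
\end{prop}

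\begin{proof}
Let $(q+1)_3=3^{l-1}$. Let $v$ be a Coxeter element of the maximal parabolic
subgroup of type $A_4+A_2$. Then $T$ is the torus of Case VII.1$^-$ in
\cite[Table~1]{HL26b}. By that table, $D$ is cyclic of order $3^l$, and the
blocks of Lemma~\ref{Regular} satisfy $W(\bB)\cong W_D(\{1,l-1\})$. It remains
to show that $0\in A(\bT,1)$.

As $v$ has order $15$, we have $\Psi=\Phi$. Let $\varpi$ be the fundamental
coweight fixed by $v$. The subgroup of order $3$ of $D$ lies in the image of the
cocharacter $2\varpi$. So a root is faithful on $D$ if and only if its value on
$\varpi$ is prime to $3$. The numbers of positive roots with values $0,1,2,3$
are $13,30,15,5$. Thus $45$ positive roots are faithful on $D$, and
$0\in A(\bT,1)$ by Lemma~\ref{OddOrbits}(b).
\end{proof}

Propositions~\ref{ExistOdd} and~\ref{ExistTwo} complete the proof of
Theorem~\ref{MainI}. Together with Propositions~\ref{Exhaustive}
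and~\ref{ExistThree}, they prove Theorem~\ref{MainII} and
Corollary~\ref{MainCor}.

\section{Glossary}\label{sec:Glossary}

\noindent\textbf{Cyclic blocks and the Dade group}:
\begin{itemize}
\item $p^l$ is the order of the cyclic defect group;
\item $\Lambda$ is $[0,l-1]$ for odd $p$, and $[0,l-2]$ for $p=2$;
\item $\Omega_\alpha$ and $W_D(A)$ are defined in Section~\ref{sec:Prelim};
\item $W(\bB)$ is the source of the simple module of a Brauer correspondent of
$\bB$ in the centralizer of the subgroup of order $p$ of a defect group;
\item labels, admissible sets and the classes (I)--(III) are defined in
Section~\ref{sec:Intro}.
\end{itemize}

\noindent\textbf{Groups and roots}:
\begin{itemize}
\item $Y$ is a central $p$-subgroup of $G$, and bars denote images modulo $Y$;
\item $(\bL,\bb)$ is a Jordan pair; see Notation~\ref{NotGroups};
\item $\phi$, $v$, $\Psi$, $\vartheta(\bG,\bL)$ and $A(\bT,Y)$ are defined in
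Notation~\ref{NotRoots};
\item $\hq$, parts, inner roots and cross roots are defined in
Notation~\ref{NotTori}.
\end{itemize}

\end{document}
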